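# Residue and linewidth of the Bose polaron through the critical temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monte Carlo simulations indicate that the Bose polaron stops being a quasiparticle at the critical temperature $T_c$ of its bath, where perturbation theory gives a divergent damping. We calculate the spectral function of an equal-mass impurity in the thermodynamic limit, including the critical region. If the impurity and the bosons interact through the same potential, of any strength, symmetry protects an undamped pole with a weight equal to the condensate fraction. For weak interactions in any ratio, the spectrum at rest has two lines below $T_c$. The one that continues the zero-temperature polaron loses all its weight at $T_c$ for repulsion, but survives for attraction. For both signs a narrow quasiparticle remains at $T_c$. Exchange scattering removes the divergence and leaves a half-width $\Gamma\simeq8T_c(b/\lambda)^2\ln^2(\lambda/|b|)$, with $b$ the impurity-boson scattering length and $\lambda$ the thermal wavelength. The vanishing line becomes a power-law edge whose exponent measures the anomalous dimension of the transition.

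---

A particle moving through a quantum medium can often be replaced by a quasiparticle, characterized by an energy, an effective mass, a residue and a lifetime [1]. Ultracold gases allow this idea to be tested with tunable interactions. An impurity in a Bose-Einstein condensate, the Bose polaron, has been observed spectroscopically [2], and its ground state has been studied with many methods [3].

Much less is settled when the bath is heated through its phase transition. Near a Feshbach resonance, the measured width exceeds the binding energy close to $T_c$ [4]. Pascual and Boronat [5] computed the effective mass and the dynamic structure factor with path integral Monte Carlo (PIMC) for 64 bosons. They concluded that the quasiparticle disappears at $T_c$, and they found no second peak. A later experiment in a box trap saw instead that strongly coupled spectra narrow on heating [6].

Analytical approaches also disagree. An extended ladder approximation splits the attractive polaron in two [7], and does so in two dimensions as well [8]. However, the number of branches grows with the number of holes in a variational ansatz [9], and a coherent-state ansatz gives no splitting [10]. Exact spectra are known for a static impurity in an ideal gas [11]. For a mobile impurity of equal mass, second-order perturbation theory [12] requires $|b|\ll a$ near $T_c$, with $a$ the boson-boson scattering length. It gives an energy that jumps at $T_c$ and a damping that diverges there. A $1/N$ expansion reaches the critical point but explicitly excludes equal masses [13]. To our knowledge, there is no controlled result at $T_c$ for the equal-mass problem of Refs. [5,6].

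In this Letter, we solve that problem for weak interactions, with any ratio $b/a$, and add an exact statement for equal potentials of any strength. The mechanism is momentum exchange between atoms of equal mass, known from spin waves in dilute gases [14]. Oktel and Levitov [15] showed within the random-phase approximation (RPA) that it doubles the optical lines of a partly condensed gas. We show that their frequencies become exact at weak coupling and find the polaron residues. Our main results are the linewidth, energy shift and edge singularity at $T_c$, which lie one order beyond that theory.

*Model*.— The impurity and the bosons have mass $m$, and

$$
H=\sum_i\frac{\mathbf p_i^2}{2m}+\sum_{i<j}V_B(r_{ij})+\frac{\mathbf p_I^2}{2m}+\sum_iV_I(r_{iI}). \tag{1}
$$

The first two terms form the bath Hamiltonian $H_B$. The potentials are short ranged, with scattering lengths $a>0$ and $b$. We set $\hbar=k_B=1$ and define $g_B=4\pi a/m$, $g_I=4\pi b/m$, $\lambda=\sqrt{2\pi/mT}$, $\epsilon_k=k^2/2m$ and $\int_k=\int d^3k/(2\pi)^3$.

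The bath is in equilibrium in the thermodynamic limit. It has density $n$, chemical potential $\mu$, momentum distribution $n_k$ and condensate amplitude $\langle\psi\rangle=\sqrt{n_0}$. We write $n_T=n-n_0$, and $f_k$ for the ideal Bose distribution. Weak coupling means

$$
\kappa=|b|/\lambda\to0
$$

with $b/a$ fixed and $n\lambda^3$ of order one.

We study the retarded Green function $G(\mathbf p,\omega)$ for adding the impurity with momentum $\mathbf p$. The spectral function $A=-\mathrm{Im}\,G/\pi$ is measured by injection from a noninteracting state. Frequencies relative to the mean-field energy are denoted by $\Omega=\omega-g_In$.

*Method*.— We work with operators rather than states, as in Ref. [16], but in the frame of the impurity [17] and without truncation. To a bath operator $B$, with translates $B(\mathbf x)$, we associate $\int d^3x\,e^{i\mathbf p\cdot\mathbf x}c^\dagger(\mathbf x)B(\mathbf x)$, where $c^\dagger$ creates the impurity. Commuting this with $H-\mu N$ replaces $B$ by

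$$
\mathcal LB=[H_B-\mu N,B]+\frac{(\mathbf p-\mathcal P)^2}{2m}B+U_I(0)B. \tag{2}
$$

Here $\mathcal PB=[\mathbf P,B]$, with $\mathbf P$ the bath momentum, and $U_{I,B}(\mathbf x)=\int d^3y\,V_{I,B}(\mathbf y-\mathbf x)\psi^\dagger(\mathbf y)\psi(\mathbf y)$.

The bath state is stationary, so $\mathcal L$ generates a unitary evolution for the scalar product $(B,B')=\langle B^\dagger B'\rangle$. The Green function is $G=(1,(\omega-\mathcal L)^{-1}1)$. For equal masses, the recoil of the impurity cancels the kinetic energy of a removed boson. This gives the exact relations

$$
\begin{aligned}
\mathcal L1&=\epsilon_p+U_I(0),\\
\mathcal L\psi(\mathbf x)&=\Big[\mu+\epsilon_p-\frac{i}{m}\mathbf p\cdot\nabla+U_I(0)-U_B(\mathbf x)\Big]\psi(\mathbf x).
\end{aligned}\tag{3}
$$

Our results rest on three kinds of argument. The pole for equal potentials follows directly from Eq. (3). The weak-coupling line shape is proved in Sec. A of the Supplemental Material, for smooth potentials, from one assumption on the equal-time correlations of the bath. The critical results are asymptotic expansions. Their errors are estimated by power counting to all orders in Sec. B, rather than by mathematical bounds.

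*Results*.— We start with $V_I=V_B$, of arbitrary strength. At $\mathbf p=0$, Eq. (3) reads $\mathcal L\psi(0)=\mu\psi(0)$, which is Larmor's theorem. This eigenvector has squared norm $n$ and overlap $\sqrt{n_0}$ with $1$. Therefore, at every temperature,

$$
A(0,\omega)=\frac{n_0}{n}\,\delta(\omega-\mu)+A_\perp(\omega),\qquad A_\perp\ge0. \tag{4}
$$

The polaron thus has an undamped pole throughout the condensed phase. The weight protected by symmetry vanishes at $T_c$ with the exponent of the condensate fraction, as $(T_c-T)^{0.697}$ [18]. Extra weight at $\omega=\mu$ would require a second conserved operator. We do not exclude this in general, but Eq. (6) shows that there is none in the weak-coupling limit.

For weak coupling and any $b/a$, the Green function at frequencies and momenta of order $\kappa$ tends to

$$
G^{-1}=\Omega-\frac{g_I^2n_0\Pi}{1-g_I\Pi},\qquad
\Pi=\int_k\frac{f_k}{\Omega+g_Bn_0-\mathbf p\cdot\mathbf k/m}. \tag{5}
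$$

The proof allows any number of particles and holes. At $\mathbf p=0$ we have $\Pi=n_T/(\Omega+g_Bn_0)$, so all the weight lies in two lines, with

$$
E_\pm=g_In+\frac{\Delta\pm R}{2},\qquad Z_\pm=\frac12\Big(1\mp\frac{\Delta}{R}\Big), \tag{6}
$$

$$
\Delta=g_In_T-g_Bn_0,\qquad R=\sqrt{\Delta^2+4g_I^2n_0n_T}.
$$

Their widths vanish relative to their separation. The differences $E_\pm-\mu$ are the RPA frequencies of Ref. [15]. For $b=a$ we recover $E_+=\mu$ and $Z_+=n_0/n$. The limiting values are:

| | $T\ll T_c$ | $T\to T_c^-$, $b>0$ | $T\to T_c^-$, $b<0$ |
|---|---|---|---|
| $E_+,\ Z_+$ | $g_In,\ 1$ | $2g_In,\ n_0/n$ | $g_In,\ 1$ |
| $E_-,\ Z_-$ | $(g_I-g_B)n,\ 0$ | $g_In,\ 1$ | $2g_In,\ n_0/n$ |

The zero-temperature polaron always continues into the upper line. It disappears at $T_c$ on the repulsive branch, passing its weight to the lower line, and it survives on the attractive branch. For $T\ge T_c$ there is one line of unit weight at $g_In$. For unequal masses or a fixed $\mathbf p\ne0$, there is a single line, shifted by the mean field, at all temperatures.

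This settles the question of the splitting at weak coupling: it is real, and it requires equal masses and slow impurities. It also corrects the one-hole theories [7,9]. At weak coupling, Eqs. (33) of Ref. [9] reduce to Eq. (6) with $\Delta=-g_In_T$, whereas the exact value for $a\to0$ is $+g_In_T$. They therefore reflect the spectrum about $g_In$, and the wrong line disappears. For $g_Bn_0\gg|g_I|n$, Eq. (6) gives the shift $g_I^2n_T/g_B$ of Ref. [12]. The jump found there comes from using this expansion down to $n_0=0$.

The effective mass of the upper line follows by expanding $\Pi$ to order $p^2$:

$$
\frac{m}{m^*}=\frac{2mu^2Z_-}{E_+-g_In+g_Bn_0},\qquad u^2=\frac{\zeta(5/2)}{\zeta(3/2)}\frac Tm. \tag{7}
$$

This is of order $1/\kappa$ for $0<T<T_c$, because the polaron inherits the steep dispersion of the exchange mode [14,15]. It holds only for $p\ll|g_I|n/u$. It is not the mass obtained from imaginary-time diffusion, which samples thermal momenta.

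We now enter the critical region, $|T-T_c|\lesssim\kappa T_c$. An impurity at rest can take nearly all the momentum $\mathbf k$ of a thermal boson, leaving that boson in a highly occupied mode of small momentum $\mathbf q$. The impurity then keeps exchanging momenta with other thermal bosons. Summing these exchanges gives the self-energy

$$
\begin{aligned}
\Sigma&=g_In+g_I^2\int_q\left[\frac{(1+n_q)\,\chi}{1-g_I\chi}+\frac{mn}{q^2}\right],\\
\chi(q,\Omega)&=\int_k\frac{n_k}{\Omega+\mathbf q\cdot(\mathbf k-\mathbf q)/m+i0}.
\end{aligned}\tag{8}
$$

The last term in the bracket renormalizes the contact interaction. Without the denominator $1-g_I\chi$, Eq. (8) gives the half-width $4T\kappa^2[\mathrm{Li}_2(z)+\frac12\ln^2(1-z)]$ at fugacity $z$. This is the divergent result of Ref. [12].

Section B shows that, across the main line, Eq. (8) with $\Omega=0$ and the critical distribution $n_k=f_k$ is accurate to $O(T\kappa^2)$. Integrating over the components of $\mathbf k$ normal to $\mathbf q$, we find for $q\lambda\ll1$

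$$
\chi(q,0)=-\frac{m^2T}{4\pi^2q}\int dk_z\,\frac{\ln(1-e^{-k_z^2/2mT})}{k_z-q+i0}
\simeq-\frac{m^2T}{4\pi q}(\pi+i\ell). \tag{9}
$$

Here $\ell=\ln(T/\epsilon_q)$, and we used $\mathrm P\!\int dk\,\ln k^2/(k-q)=\pi^2$. With $f_q\simeq T/\epsilon_q$ and $\sigma=\mathrm{sgn}\,b$, Eq. (8) becomes

$$
\Sigma=g_In-4T\kappa^2[J+O(1)],\qquad
J=\int_0^\infty\frac{(\pi+i\ell)\,d\ell}{1+\sigma\sqrt\pi\,\kappa\,e^{\ell/2}(\pi+i\ell)}. \tag{10}
$$

The denominator cuts the integral off at $\ell=2W$, where $W$ solves

$$
We^W=\frac{1}{2\sqrt\pi\,\kappa}.
$$

Put $\ell=2W+y$. Near the cutoff, the denominator is $1+i\sigma e^{y/2}$ up to relative corrections $O((1+|y|)/W)$. Hence

$$
J=\int_0^{2W}(\pi+i\ell)\,d\ell+2iW\int_{-\infty}^{\infty}dy\left[\frac1{1+i\sigma e^{y/2}}-\theta(-y)\right]+O(1).
$$

The last integral is $-2\ln(i\sigma)=-i\pi\sigma$, so $J=2iW^2+2\pi(1+\sigma)W+O(1)$. The half-width and energy of the polaron at the critical point are then

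$$
\Gamma=8T_c\frac{b^2}{\lambda^2}\left[W^2+O(1)\right], \tag{11}
$$

$$
E=g_In-16\pi T_c\frac{b^2}{\lambda^2}\left[\theta(b)\,W+O(1)\right]. \tag{12}
$$

The line is Lorentzian with unit weight, up to corrections $O(W^{-2})$. To leading order $W\simeq\ln(\lambda/|b|)$. Since $|g_I|n\simeq2\zeta(3/2)T_c\kappa$, we have $\Gamma/|E|\simeq4\kappa W^2/\zeta(3/2)\to0$. The quasiparticle is therefore well defined at $T_c$.

The displayed terms do not depend on $a$. Exchange screens the impurity at a momentum larger, by a factor of order $W$, than the scale at which the bath becomes strongly fluctuating. The two branches are again asymmetric: their widths agree, but only the repulsive one has a logarithmic energy shift.

The critical fluctuations appear instead at the position of the vanishing line. Let $\nu=\omega-2g_In$. For $qu\ll|\Omega|$, we have $\chi\simeq(n/\Omega)(1+u^2q^2/\Omega^2)$. Near $\nu=0$ this gives

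$$
\frac{\chi}{1-g_I\chi}\simeq\frac{n}{\nu-Dq^2+i0},\qquad D=\frac{u^2}{g_In},
$$

which is the spin-wave pole. Far from the main line, $A\simeq-\mathrm{Im}\,\Sigma/\pi\Omega^2$, and Eq. (8) yields

$$
A(0,\omega)\simeq\frac1n\int_qn_q\,\delta(\nu-Dq^2)
=\theta(\nu/D)\left.\frac{q\,n_q}{4\pi^2n|D|}\right|_{q=\sqrt{\nu/D}}. \tag{13}
$$

This holds for $|\nu|\sim T_c\kappa^{x}$ with $1<x<2$, and $n_q$ is the exact distribution of the interacting gas. The momenta sampled satisfy $q\ll a/\lambda^2$. There $n_q\propto q^{-2+\eta}$ at $T_c$, with $\eta\simeq0.038$ [18]. Hence

$$
A(0,\omega)\propto|\omega-2g_In|^{-(1-\eta)/2}. \tag{14}
$$

The pole of weight $n_0/n$ turns into a one-sided edge with the universal exponent $0.481$. It lies above $2g_In$ for repulsion and below it for attraction. It is distinct from the branch point of Ref. [13], which sits at the polaron energy and has an exponent that depends on $b/a$.

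Finally, we compare with the two signatures used in Ref. [5], namely $m^*\to m$ and the broadening of the impurity structure factor $S(q,\omega)$. A free impurity in equilibrium shows both. It has $m^*=m$ and $S\propto\exp[-m(\omega-\epsilon_q)^2/2q^2T]$. For $qa=0.16$, $na^3=10^{-4}$ and $T=T_c$, this Doppler width is about $1.1\,\epsilon_q$. These signatures alone therefore do not establish decay. Nor does a single peak in $S$, which averages over thermal impurity momenta, exclude the doublet at $\mathbf p=0$.

*Conclusions*.— We have identified what the Bose polaron loses at $T_c$. It loses a line of weight $n_0/n$, which for weak repulsion is the continuation of the zero-temperature polaron. This gives a precise form to the conclusion of Ref. [5]. At weak coupling, however, the impurity remains a quasiparticle through the transition, with the finite width of Eq. (11). The lost line leaves an edge that images the critical momentum distribution.

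Apart from Eq. (4), our results require $a,|b|\ll\lambda$. They do not decide the strongly coupled regime of Refs. [4–6]. The undetermined constants in Eqs. (11) and (12) will matter at experimental couplings, where $W$ is not large. The doublet is the most accessible prediction. It calls for slow impurities injected from a third, noninteracting state, since flipping bath atoms measures the spectrum of $\psi(0)$ rather than that of $1$.

## Supplemental Material

### A. Proof of Eq. (5)

Take smooth radial potentials of fixed shape and range $r_0$, with integrals $g_B$ and $g_I$ proportional to $\kappa$. After the thermodynamic limit, we let $\kappa\to0$ and then $r_0/\lambda\to0$. For potentials outside the Born regime, we rely on the usual universality of dilute gases, which we do not prove.

**Assumption.** As $\kappa\to0$, each equal-time normal-ordered correlation function of the bath stays bounded and tends to that of the ideal gas. In that gas, $\psi=\sqrt{n_0}+\varphi$, and $\varphi(\mathbf x)=\int_k\varphi_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ is Gaussian with occupations $f_k$.

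Nothing is assumed about the excitation spectrum. In this section, $n_0$ and $n_T$ take their ideal-gas values, and $\|\cdot\|_0$ is the ideal-gas norm. Fix $\tilde\omega=\omega/\kappa$ with $\mathrm{Im}\,\tilde\omega>0$, and fix $\mathbf p/\kappa$.

*Resonant terms.* Let $\mathcal L_0$ be Eq. (2) with $V_B$, $V_I$, $\mu$ and $\mathbf p$ set to zero. It multiplies a Wick-ordered monomial $:\!\prod_i\varphi^\dagger_{\mathbf q_i}\prod_j\varphi_{\mathbf k_j}\!:$ by

$$
\omega_0=\sum_i\epsilon_{q_i}-\sum_j\epsilon_{k_j}+\frac1{2m}\Big(\sum_j\mathbf k_j-\sum_i\mathbf q_i\Big)^2.
$$

If the monomial has a creation operator, $\omega_0$ contains $q_1^2/m$. If it has two or more annihilation operators, $\omega_0$ contains $\mathbf k_1\cdot\mathbf k_2/m$. Thus $\omega_0$ vanishes identically only for $1$ and $\varphi_{\mathbf k}$, which we call resonant. For every other monomial, it vanishes on a set of measure zero.

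The norm $\|\cdot\|_0$ of a Wick polynomial is an $L^2$ norm of its kernels, with the locally integrable weight $\prod(1+f_{q_i})\prod f_{k_j}$. Let $r$ be a nonresonant polynomial of finite norm, and let $\varepsilon>0$. Approximate the kernels of $r$ by smooth ones, compactly supported away from $\omega_0=0$, and divide them by $\omega_0$. This gives a polynomial $C$, independent of $\kappa$, with

$$
\|r-\mathcal L_0C\|_0<\varepsilon. \tag{A1}
$$

*Reduced equations.* Suppose $n_0>0$. Stationarity gives $\mu\langle\psi\rangle=\langle U_B\psi\rangle$. Hence $\mu=g_B(n_0+2n_T)+o(\kappa)$, up to range corrections. Apply Wick's theorem to Eq. (3), with $\gamma(\mathbf x)=\int_kf_ke^{i\mathbf k\cdot\mathbf x}$. The resonant terms of order $\kappa$ are

$$
\begin{aligned}
\mathcal L1&\to g_In+g_I\sqrt{n_0}\,\varphi(0),\\
\mathcal L\varphi(\mathbf x)&\to\Big[g_In-g_Bn_0-\frac im\mathbf p\cdot\nabla\Big]\varphi(\mathbf x)+g_I\gamma(\mathbf x)\big[\sqrt{n_0}+\varphi(0)\big],
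\end{aligned}
$$

where we used $\mu-2g_Bn=-g_Bn_0$. The range corrections to these terms have relative size $O(r_0^2/\lambda^2)$, since they involve the Fourier transforms of the potentials only at thermal momenta.

Set $F=\alpha+\int_k\beta_{\mathbf k}\varphi_{\mathbf k}$ and $Y=\int_kf_k\beta_{\mathbf k}$. The resonant part of $(\omega-\mathcal L)F$ equals $\kappa$ if

$$
\Omega\alpha-g_I\sqrt{n_0}\,Y=\kappa,\qquad
\beta_{\mathbf k}=\frac{g_I(\sqrt{n_0}\,\alpha+Y)}{\Omega+g_Bn_0-\mathbf p\cdot\mathbf k/m}.
$$

Then $Y=g_I\Pi(\sqrt{n_0}\,\alpha+Y)$, and $\alpha/\kappa$ is the function $G$ of Eq. (5). The operator $F$ does not depend on $\kappa$. Its position-space kernel is a finite measure, because $\mathrm{Im}\,\tilde\omega>0$.

*Error.* Since $\mathcal L_0F=0$ as an operator identity,

$$
(\tilde\omega-\mathcal L/\kappa)F=1-r_\kappa,
$$

where the coefficients of the polynomial $r_\kappa$ converge as $\kappa\to0$. The limit is $r+d$, with $r$ nonresonant and $\|d\|_0=O(r_0^2/\lambda^2)$. Choose $C$ as in Eq. (A1). Then

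$$
(\tilde\omega-\mathcal L/\kappa)(F-\kappa C)=1-(r_\kappa-\mathcal LC)-\kappa\tilde\omega C.
$$

The full resolvent has norm at most $1/\mathrm{Im}\,\tilde\omega$. The exact Green function therefore obeys

$$
|\kappa G-(1,F)|\le\kappa\|C\|+\frac{\|r_\kappa-\mathcal LC\|+\kappa|\tilde\omega|\,\|C\|}{\mathrm{Im}\,\tilde\omega}. \tag{A2}
$$

The right side involves only finitely many equal-time correlation functions. By the assumption and dominated convergence, its limit is at most $(\varepsilon+\|d\|_0)/\mathrm{Im}\,\tilde\omega$, and $(1,F)\to\alpha$. Letting $\varepsilon\to0$ and then $r_0/\lambda\to0$ proves Eq. (5). Convergence of $\kappa G$ in the upper half-plane implies weak convergence of the spectral measure in $\omega/\kappa$, which gives Eq. (6).

If $n_0=0$, take $F=\kappa/\Omega$. All the polynomials then conserve particle number, $\mu$ drops out, and the same proof applies. For fixed $\mathbf p\ne0$ or unequal masses, subtract the free impurity energy from $\mathcal L$ and keep $\mathbf p$ in $\mathcal L_0$. Now $\varphi_{\mathbf k}$ is nonresonant too, so a constant $F$ suffices and there is a single line.

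### B. Power counting in the critical region

Define

$$
k_0=|b|mT,\qquad\Gamma_0=T\kappa^2\sim k_0^2/m,\qquad k_*=2Wk_0.
$$

The momentum $k_*$ is the cutoff in Eq. (10), and Eq. (11) reads $\Gamma\simeq k_*^2/\pi m$.

We use the standard description of the critical dilute gas [19], with $a\sim|b|$. For $k\gg k_0$ it is perturbative, and $n_k/f_k-1=O[(k_0/k)^2\ln(k/k_0)]$. The modes with $k\lesssim k_0$, including any condensate, are strongly coupled. Their density and its fluctuations are of order $mTk_0$, and they evolve at rates of order $\Gamma_0$ or less.

*Subdiagrams that require resummation.* The argument parallels that for hard thermal loops [20]. A subdiagram with $v$ vertices and $2j$ legs has $v+1-j$ loops and $v-1$ energy denominators. Let its internal momenta be of order $k\ll1/\lambda$ and its external momenta of order $q\ll k$.

At leading order, each loop carries one Bose factor and gives $\int_kf_k\sim mTk$. A denominator is of order $k^2/m$, or $kq/m$ if the kinetic energies of particles and holes cancel. With $s\le v-1$ denominators of the second kind, the size in units $m=T=1$ is

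$$
\kappa^v\,k^{3-v-j+s}\,q^{-s}. \tag{B1}
$$

The power of $k$ is at most $2-j$. Large internal momenta therefore matter in only two cases:

- Self-energy insertions, with $j=1$. We absorb these into full propagators.
- Chains of particle-hole bubbles, with $j=2$ and $s=v-1$.

A boson-hole bubble contains $f_{\mathbf k}-f_{\mathbf k+\mathbf q}$ and gains a convergent factor $q/k$. The impurity-hole bubble $\chi$ has no such cancellation, because the impurity band is empty. Its chain is the only vertex part that must be summed. The sum is $\mathcal T=g_I/(1-g_I\chi)$. Near the main line, Eq. (9) gives $|\mathcal T|\lesssim|g_I|\min(1,q/k_*)$.

*Remaining diagrams.* Expand $\Sigma$ in full propagators and the vertex $\mathcal T$. The first term is Eq. (8) with full propagators. It contains the whole second order, so all other terms have $v\ge3$ vertices, at least two of them on the impurity line. We estimate them for $|\Omega|\lesssim\Gamma$, using Eq. (11) self-consistently.

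For loop momenta $k\gtrsim k_*$, Eq. (B1) gives $\Gamma_0(k_0/k)^{v-2}$.

For $k<k_*$, the width cuts off the impurity propagators. Apart from an overall factor $\Gamma$, each impurity vertex then costs $k_0k/k_*^2$, and each bath vertex costs at most $\min(1,k_0/k)$. This estimate includes the strongly coupled modes. An impurity-hole loop with total momentum $q\ll k_*$ can gain a factor $k_*/q$, but it ends on two vertices $\mathcal T\propto q/k_*$.

In both ranges, the omitted terms are $O(\Gamma_0/W)$ or smaller.

*Replacing full propagators by free ones.* The Hartree-Fock shifts of the boson and the hole cancel, and that of the impurity is included in $\Omega$. Write $g_I\chi=-\sigma(k_0/q)w$, so that $w=\pi+i\ell$ in Eq. (9). A change $\delta w$ produces

$$
|\delta\Sigma|\lesssim\Gamma_0\int\frac{dq}{q}\,|\delta w|\,\min(1,q^2/k_*^2). \tag{B2}
$$

A frequency shift or width of order $\Gamma$ in the denominator of $\chi$ gives $|\delta w|\lesssim(k_*/q)^2$ for $q>k_*$, and $|\delta w|\lesssim1+\ln(k_*/q)$ for $q<k_*$. Replacing $n_k$ by $f_k$ in $\chi$ gives $|\delta w|\lesssim k_0q/(q^2+k_*^2)$. In each case, Eq. (B2) is $O(\Gamma_0)$.

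Replacing the outer factor $n_q$ by $f_q$ costs at most of order $|g_I|\int_q|n_q-f_q|\sim\Gamma_0$. The region $q\gtrsim1/\lambda$ also contributes $O(\Gamma_0)$. This establishes the error in Eq. (10). It also shows that $\Sigma$ varies across the line only by $O(\Gamma/W^2)$.

*The edge.* For $|\nu|\sim T\kappa^x$ with $1<x<2$, the pole in Eq. (13) selects $q/k_0\sim\kappa^{(x-1)/2}\ll1$. The expansion of $\chi$ is then valid, and Landau damping of the spin wave is exponentially small.

By the same counting, three effects have an energy scale $\Gamma_0$, up to logarithms. They are the collisional shift and width of the spin wave, the frequency spread of the slow boson, and the potential $g_ImTk_0$ created by other slow modes. They correct Eq. (13) by a relative amount $\Gamma_0/|\nu|\sim\kappa^{2-x}$, again up to logarithms. The critical modes are thus frozen, and they enter only through the exact equal-time distribution $n_q$.

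The pole contributes $|\mathrm{Im}\,\Sigma|\sim\Gamma_0(k_0/q)^{1-\eta}$. This exceeds the smooth background $O(\Gamma_0\ln^2\kappa)$ by a power of $1/\kappa$. It remains much smaller than $|\Omega|\sim T\kappa$, which justifies $A\simeq-\mathrm{Im}\,\Sigma/\pi\Omega^2$.
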